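\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\title{Heisenberg quasiregular ellipticity via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiregular mapping, Heisenberg group, contact manifold, growth of groups, link complement}

\begin{document}

\begin{abstract}
F\"assler, Lukyanenko and Tyson showed that if a sub-Riemannian contact $3$-manifold receives a nonconstant quasiregular mapping from the Heisenberg group $\Heis$, then every finitely generated subgroup of its fundamental group has growth $O(R^4)$. We give a short proof that starts from the analytic definition of quasiregularity.

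The mapping turns each cutoff function on $\Heis$ into a function on the fundamental group, whose $4$-energy is controlled by one integration by parts. The proof uses no isoperimetric inequality, no potential theory, and no result from the theory of quasiregular mappings.
\end{abstract}

\maketitle

\section{Introduction}

A mapping defined on a simply connected space lifts to the universal cover of its target. If the fundamental group of the target is large, then so is the cover, and one expects that a small source cannot be spread over it with bounded distortion. For quasiregular mappings, this expectation takes the form of a bound on the growth of the group.

This paper gives a short proof of that bound when the source is the Heisenberg group. We first recall where the question comes from.

\subsection{Euclidean quasiregular ellipticity}
Varopoulos \cite[Chapter X]{VSC} showed that a closed Riemannian $n$-manifold which receives a nonconstant quasiregular mapping from $\R^n$ has a fundamental group of growth $O(R^n)$. Pankka and Rajala \cite{PR} removed the compactness assumption and applied the result to link complements. Cohomological obstructions were found by Bonk and Heinonen \cite{BH} and by Prywes \cite{Pry}. See \cite{MP} for a recent account.

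\subsection{Heisenberg quasiregular ellipticity}
Quasiregular mappings of Carnot groups were studied by Heinonen and Holopainen \cite{HH} and, under the natural Sobolev assumptions, by Dairbekov \cite{Da} and Vodop'yanov \cite{Vo}. The next two theorems are due to F\"assler, Lukyanenko and Tyson \cite{FLT}. As in their paper, an equiregular sub-Riemannian $3$-manifold is understood to have a horizontal bundle of rank two, that is, a contact structure. It need not be compact, complete or co-orientable.

\begin{thm}\label{thm:link}
Let $L\subset\Sp^3$ be a smooth link. Then $\Sp^3\setminus L$ carries an equiregular sub-Riemannian structure admitting a nonconstant quasiregular mapping from $\Heis$ if and only if $L$ is empty, an unknot or a Hopf link.
\end{thm}

The obstruction comes from the main theorem of \cite{FLT}, which is the result reproved here.

\begin{thm}\label{thm:main}
Let $M$ be an equiregular sub-Riemannian $3$-manifold, and let $f:\Heis\to M$ be a nonconstant quasiregular mapping. Then $\pi_1(M)$ has growth rate at most $4$. That is, for every finite set $S\subset\pi_1(M)$ there is a constant $C$ such that the word balls of $\langle S\rangle$ satisfy $\sharp B(R)\le CR^4$ for all $R\ge1$.
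\end{thm}

For completeness, we recall from \cite{FLT} how the first theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:link}]
The group of any other link contains a free group of rank two (see \cite{PR} and the references there), which Theorem \ref{thm:main} forbids. Conversely, the Cayley transform maps $\Heis$ conformally into $\Sp^3$ \cite{KR}. The discrete subgroups $\{0\}\times\{0\}\times\Z$ and $\{0\}\times\Z\times\Z$ act isometrically on $\Heis$ by left translations. The quotients are diffeomorphic to $\R^2\times\Sp^1$ and $\R\times\Sp^1\times\Sp^1$, the complements of the unknot and of the Hopf link, and the projections are local isometries.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Lift $f$ to the universal cover $N$ of $M$, and fix a bump function $\eta$ on $N$. To a cutoff function $\phi$ on $\Heis$ we attach the function
\[
v(\gamma)=\Big(\int_{\Heis}\phi^4\,(\eta\circ\gamma\circ f)^4\,J_f\Big)^{1/4}
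\]
on the deck group, where $J_f$ is the Jacobian. The four steps below match the subsections of Section \ref{s:main}.
\begin{enumerate}
\item[\ref{ss:stokes}.] Stokes' theorem holds for the pullback by $f$ of a $2$-form divisible by the contact form.
\item[\ref{ss:transport}.] We slide the bump to one of its translates by an isotopy, and differentiate along the way. This bounds the discrete $4$-energy of $v$ by the $4$-energy of $\phi$.
\item[\ref{ss:group}.] On a group of fast growth, the $4$-energy of a finitely supported function bounds its maximum.
\item[\ref{ss:end}.] On $\Heis$ there are cutoffs which tend to $1$ and whose $4$-energy tends to $0$. Fast growth therefore forces $J_f=0$.
\end{enumerate}

The proof in \cite{FLT} first shows that $N$ is $4$-hyperbolic. This takes the intrinsic geometry of a compact core, uniform domains, a Sobolev--Poincar\'e inequality, three isoperimetric inequalities and a coarea formula. It then constructs supersolutions and Green's functions and pulls them back by $f$, which takes discreteness and openness, the local index and path lifting. A remark in \cite{FLT} proposes a capacity inequality in place of the morphism property, but that route still passes through the hyperbolicity of $N$. Step \ref{ss:transport} goes directly from the source to the group, and none of these tools is needed.

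Most of our ingredients have earlier sources. The formula of Step \ref{ss:stokes} is in substance due to Dairbekov \cite{Da} and Vodop'yanov \cite{Vo}, and it belongs to the general pullback theory of Kleiner, M\"uller and Xie \cite{KMX1,KMX2}. We prove it by mollifying in an arbitrary chart, with a commutator estimate of the kind used for H\"older mappings in \cite{HMS}. The correction of a $2$-form by an exact form in Step \ref{ss:transport} is Rumin's \cite{Ru}, and testing a pulled back primitive against a power of a cutoff is familiar from \cite{Pry}. The function $v^4$ is a discrete version of the classical push-forward of a test function \cite[Chapter 14]{HKM}, which Troyanov and Vodop'yanov \cite{TV} use to prove Liouville theorems. The conclusion of Step \ref{ss:group} is known, and its proof rests on the averaging estimate of Coulhon and Saloff-Coste \cite{CS}. The part we have not seen elsewhere is the transport estimate, Proposition \ref{p:transport}.

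\begin{remark}\label{r:cited}
Apart from basic calculus, the proof quotes two classical results. One is the disc theorem of differential topology. The other is the fact that a finitely generated group has either growth $O(R^4)$ or growth at least $cR^5$, which depends on Gromov's theorem. This dichotomy is already built into \cite{FLT}, where growth rate at most $4$ is identified with the absence of a lower bound $cR^d$, $d>4$. We use it for the same purpose, and only in the last lines. Theorem \ref{t:series} excludes those lower bounds without it, and is enough for Theorem \ref{thm:link}.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{s:prelim} fixes the definitions, and Section \ref{s:main} proves Theorem \ref{thm:main}. Appendix \ref{appendix} contains an elementary lemma on mollifiers.

\section{Quasiregular mappings: preliminaries}\label{s:prelim}

\subsection{The Heisenberg group and contact forms}
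The group $\Heis$ is $\R^3$ with the product
\[
(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'-2xy'+2yx').
\]
The vector fields
\[
X=\partial_x+2y\,\partial_t,\qquad Y=\partial_y-2x\,\partial_t,\qquad T=[Y,X]=4\,\partial_t
\]
are left invariant and divergence free. The pair $X,Y$ is declared orthonormal, and $\nabla_H\phi=(X\phi,Y\phi)$. The dilations $\delta_\eps(x,y,t)=(\eps x,\eps y,\eps^2t)$ are automorphisms. We assign to $Z=X,Y,T$ the weights $w=1,1,2$, so that $Z(u\circ\delta_\eps)=\eps^w(Zu)\circ\delta_\eps$. Integrals over $\Heis$ are taken with respect to Lebesgue measure. It is invariant under left and right translations and under inversion, and $\delta_\eps$ scales it by $\eps^4$.

Let $M$ be a connected smooth $3$-manifold with a contact plane field $HM$ and a smooth metric on $HM$. Locally there is a $1$-form $\alpha$, unique up to sign, with $\ker\alpha=HM$ and $|d\alpha(e_1,e_2)|=1$ for orthonormal $e_1,e_2\in HM$. The volume form $\vol=\alpha\wedge d\alpha$ does not depend on the sign. It is therefore globally defined, and it is invariant under diffeomorphisms preserving $HM$ and the metric. If $M$ is simply connected, then $\alpha$ itself can be chosen globally. For a $1$-form $\beta$ we write $|\beta|$ for the norm of its restriction to $HM$.

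\subsection{Definition of quasiregularity}
Let $HW^{1,4}$ be the space of functions $u\in L^4$ whose distributional derivatives $Xu$ and $Yu$ lie in $L^4$. Suppose that $f:\Heis\to M$ is continuous and that $u\circ f\in HW^{1,4}_{loc}$ for every smooth $u:M\to\R$. Differentiating $f$ in charts defines $Xf(p),Yf(p)\in T_{f(p)}M$ for almost every $p$. Let $D_Hf$ be the linear map with $X\mapsto Xf$ and $Y\mapsto Yf$. The following is the definition used in \cite{FLT}.

\begin{definition}
Such a mapping $f$ is \emph{$K$-quasiregular} if, almost everywhere, $Xf$ and $Yf$ lie in $HM$ and the singular values $\|D_Hf\|\ge\ell[D_Hf]$ of $D_Hf$ satisfy $\|D_Hf\|\le K\,\ell[D_Hf]$.
\end{definition}

We put
\[
\lambda=d\alpha(Xf,Yf),\qquad J_f=\lambda^2\in L^1_{loc}.
\]
Since $|\lambda|$ is the product of the two singular values,
\begin{equation}\label{eq:dist}
\|D_Hf\|^2\le K|\lambda|\quad\text{almost everywhere.}
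\end{equation}
If $J_f=0$ almost everywhere, then $f$ is constant. Indeed, for every smooth $u$ the function $u\circ f$ is then annihilated in the sense of distributions by $X$ and $Y$, and hence also by $T$.

\section{Proof of the main theorem}\label{s:main}

Let $N$ be the universal cover of $M$, with the lifted structure and a global form $\alpha$ as above. The group $\pi_1(M)$ acts on $N$ properly discontinuously, preserving $HN$, the metric and $\vol$. Quasiregularity is a local condition, so a $K$-quasiregular mapping $\Heis\to M$ lifts to a $K$-quasiregular mapping $f:\Heis\to N$. For each $\gamma\in\pi_1(M)$, the mapping $\gamma\circ f$ is again $K$-quasiregular, and $J_{\gamma\circ f}=J_f$.

\subsection{Integration by parts}\label{ss:stokes}

\begin{prop}\label{p:stokes}
Let $f:\Heis\to N$ be $K$-quasiregular. Let $\beta$ be a smooth $1$-form on $N$, and write $d(\alpha\wedge\beta)=h\,\vol$. Then for all $\psi\in C_0^\infty(\Heis)$,
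\begin{equation}\label{eq:stokes}
\int\psi\,(h\circ f)\,J_f=\int\lambda\,\big(X\psi\;\beta(Yf)-Y\psi\;\beta(Xf)\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:stokesineq}
\Big|\int\psi\,(h\circ f)\,J_f\Big|\le K^{1/2}\int|\nabla_H\psi|\,(|\beta|\circ f)\,J_f^{3/4}.
\end{equation}
\end{prop}

\begin{proof}
The last integrand in \eqref{eq:stokes} is at most $|\lambda|\,|\nabla_H\psi|\,(|\beta|\circ f)\,\|D_Hf\|$ in absolute value. So \eqref{eq:stokesineq} follows from \eqref{eq:stokes} and \eqref{eq:dist}.

To prove \eqref{eq:stokes}, we may assume by a partition of unity that $\psi$ is supported in a bounded open set $U$ such that $f(\overline U)$ lies in a chart, which we identify with $\R^3$. After multiplying the coordinates of $f$ by a cutoff equal to $1$ near $\overline U$, we can apply Lemma \ref{l:moll} to them. This gives smooth mappings $f_\eps:\Heis\to\R^3$ converging uniformly to $f$. Set
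\[
\sigma_\eps=f_\eps^*\alpha,\qquad \tau_\eps=\psi\,f_\eps^*(h\,d\alpha)-d\psi\wedge f_\eps^*\beta .
\]
Then $\sigma_\eps\wedge\tau_\eps=d\big(\psi\,f_\eps^*(\alpha\wedge\beta)\big)$, and Stokes' theorem gives
\begin{equation}\label{eq:three}
\int_U\Big(\sigma_\eps(X)\,\tau_\eps(Y,T)-\sigma_\eps(Y)\,\tau_\eps(X,T)+\sigma_\eps(T)\,\tau_\eps(X,Y)\Big)=0.
\end{equation}
We let $\eps\to0$. By Lemma \ref{l:moll}(b), $Xf_\eps\to Xf$, $Yf_\eps\to Yf$ and $\eps\,Tf_\eps\to0$ in $L^4$. Hence, in $L^2(U)$,
\begin{equation}\label{eq:tau}
\begin{gathered}
\eps\,\tau_\eps(X,T)\to0,\qquad \eps\,\tau_\eps(Y,T)\to0,\\
\tau_\eps(X,Y)\to\psi\,(h\circ f)\,\lambda-X\psi\;\beta(Yf)+Y\psi\;\beta(Xf).
\end{gathered}
\end{equation}

The contact condition gains a factor $\eps$ in $\sigma_\eps$. Let $Z\in\{X,Y,T\}$ have weight $w$, let $p\in U$, and abbreviate $q=p\,\delta_\eps z$. The covector $\alpha_{f(q)}$ annihilates $Xf(q)$ and $Yf(q)$ for almost every $q$ near $\overline U$. So for small $\eps$, Lemma \ref{l:moll}(a) yields
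\[
\sigma_\eps(Z)(p)=\eps^{1-w}\int\big(\alpha_{f_\eps(p)}-\alpha_{f(q)}\big)\big(a_Z(z)\,Xf(q)+b_Z(z)\,Yf(q)\big)\,dz .
\]
The coefficients of $\alpha$ are Lipschitz on bounded sets. By Lemma \ref{l:moll}(c), the first factor is therefore $O(\eps)$ in $L^4(U)$ as a function of $p$, uniformly for $z$ in the supports of $a_Z$ and $b_Z$. The second factor is bounded in $L^4(U)$. The inequalities of Minkowski and H\"older give
\begin{equation}\label{eq:sigma}
\|\sigma_\eps(Z)\|_{L^2(U)}\le C\eps^{2-w}.
\end{equation}
By \eqref{eq:tau} and \eqref{eq:sigma}, the first two terms of \eqref{eq:three} tend to $0$. For the third term, the formula for the exterior derivative and $T=[Y,X]$ give
\[
\sigma_\eps(T)=(f_\eps^*d\alpha)(X,Y)-X\big(\sigma_\eps(Y)\big)+Y\big(\sigma_\eps(X)\big).
\]
The right side tends to $\lambda$ in the sense of distributions on $U$, because $\sigma_\eps(X)$ and $\sigma_\eps(Y)$ tend to $0$ in $L^2(U)$. The left side is bounded in $L^2(U)$ by \eqref{eq:sigma}. Thus $\sigma_\eps(T)\to\lambda$ weakly in $L^2(U)$. Since $\tau_\eps(X,Y)$ converges strongly, the limit of \eqref{eq:three} is \eqref{eq:stokes}.
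\end{proof}

\subsection{Proof of the transport estimate}\label{ss:transport}

We use the disc theorem in the following form \cite[Chapter 8, Theorem 3.1]{Hi}. If $\iota_0,\iota_1$ are orientation preserving smooth embeddings of the closed $3$-ball into a connected oriented $3$-manifold without boundary, then there is a smooth family of diffeomorphisms $\Phi_r$, $0\le r\le1$, of the manifold with $\Phi_0=\mathrm{id}$ and $\Phi_1\circ\iota_0=\iota_1$.

Fix a smoothly embedded closed ball $D\subset N$ and a smooth function $\eta\ge0$ supported in its interior. For $\phi\in C_0^\infty(\Heis)$ and a quasiregular mapping $f:\Heis\to N$, put
\[
I_\phi(f)=\Big(\int\phi^4\,(\eta\circ f)^4\,J_f\Big)^{1/4}.
\]

\begin{prop}\label{p:transport}
For every $s\in\pi_1(M)$ and $K\ge1$ there are a compact set $E\subset N$ and a constant $C$ such that
\[
\big|I_\phi(s\circ f)-I_\phi(f)\big|\le C\Big(\int_{f^{-1}(E)}|\nabla_H\phi|^4\Big)^{1/4}
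\]
for all $K$-quasiregular mappings $f:\Heis\to N$ and all $\phi\in C_0^\infty(\Heis)$.
\end{prop}

\begin{proof}
Since $s$ preserves $\vol$, it preserves orientation. The disc theorem thus provides diffeomorphisms $\Phi_r$ with $\Phi_0=\mathrm{id}$ and $\Phi_1=s$ on $s^{-1}(D)$. Write $\Phi_r^*\vol=j_r\,\vol$, where $j_r>0$, and set
\[
\eta_r=j_r^{1/4}\,(\eta\circ\Phi_r),\qquad\text{so that}\qquad \eta_r^4\,\vol=\Phi_r^*(\eta^4\,\vol).
\]
The functions $\eta_r$ form a smooth family with $\eta_0=\eta$ and $\eta_1=\eta\circ s$. They are supported in the compact set $E=\bigcup_r\Phi_r^{-1}(D)$. If $V_r$ is the vector field generating $\Phi_r$, then Cartan's formula gives
\[
(\partial_r\eta_r^4)\,\vol=d(\eta_r^4\,\omega_r),\qquad \omega_r=j_r^{-1}\,\Phi_r^*(i_{V_r}\vol).
\]

We now make the primitive divisible by $\alpha$. Let $c_r$ be the function for which $\omega_r-c_r\,d\alpha$ vanishes on $HN$. Then $\omega_r=c_r\,d\alpha+\alpha\wedge\theta_r$ for a smooth family of $1$-forms $\theta_r$. Hence
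\[
\eta_r^4\,\omega_r=d(\eta_r^4c_r\,\alpha)+\alpha\wedge\beta_r,\qquad \beta_r=d(\eta_r^4c_r)+\eta_r^4\,\theta_r .
\]
Every term of $\beta_r$ contains the factor $\eta_r^3$, and $E\times[0,1]$ is compact. Therefore
\[
(\partial_r\eta_r^4)\,\vol=d(\alpha\wedge\beta_r),\qquad |\beta_r|\le C\eta_r^3,
\]
where $C$ is independent of $r$. So far neither $f$ nor $\phi$ has been used.

Consider the continuously differentiable function
\[
m(r)=\int\phi^4\,(\eta_r\circ f)^4\,J_f,\qquad m(0)=I_\phi(f)^4,\quad m(1)=I_\phi(s\circ f)^4.
\]
Apply \eqref{eq:stokesineq} with $\psi=\phi^4$ and $\beta=\beta_r$, and then H\"older's inequality:
\[
|m'(r)|\le C\int_{f^{-1}(E)}|\nabla_H\phi|\,|\phi|^3\,(\eta_r\circ f)^3\,J_f^{3/4}
\le C\Big(\int_{f^{-1}(E)}|\nabla_H\phi|^4\Big)^{1/4}m(r)^{3/4}.
\]
For each $\kappa>0$, the derivative of $(m+\kappa)^{1/4}$ is therefore bounded by the right side of the asserted inequality. Integrate over $[0,1]$ and let $\kappa\to0$.
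\end{proof}

\subsection{Functions on groups of fast growth}\label{ss:group}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Put $B_k=B(2^k)$ and
\[
\Sigma(\Gamma,S)=\sum_{k\ge0}2^k\,(\sharp B_k)^{-1/4}.
\]
Norms of functions on $\Gamma$ refer to counting measure.

\begin{lemma}\label{l:group}
Suppose that $\Sigma=\Sigma(\Gamma,S)$ is finite. Then every finitely supported function $v:\Gamma\to\R$ satisfies
\[
\|v\|_\infty\le(1+2\Sigma)\,\Delta,\qquad\text{where }\ \Delta=\max_{s\in S}\|v(s\,\cdot)-v\|_4 .
\]
\end{lemma}

\begin{proof}
Let $A_ku(\gamma)$ be the average of $u(b\gamma)$ over $b\in B_k$. Then
\[
\|A_ku\|_\infty\le\|u\|_\infty,\qquad \|A_ku\|_\infty\le(\sharp B_k)^{-1/4}\|u\|_4,\qquad \|A_kv-v\|_4\le2^k\Delta .
\]
The second bound is H\"older's inequality. The third follows by writing each $b\in B_k$ as a product of at most $2^k$ generators. Put $v_k=A_0A_1\cdots A_kv$. Then $\|v_0-v\|_\infty\le\Delta$ and
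\[
\|v_{k+1}-v_k\|_\infty\le\|A_k(A_{k+1}v-v)\|_\infty\le2^{k+1}(\sharp B_k)^{-1/4}\Delta .
\]
Also $\|v_k\|_\infty\le(\sharp B_k)^{-1/4}\|v\|_4\to0$. Summing over $k$ proves the lemma.
\end{proof}

\subsection{Application to quasiregular mappings}\label{ss:end}

\begin{thm}\label{t:series}
If there is a nonconstant quasiregular mapping $\Heis\to M$, then $\Sigma(\langle S\rangle,S)=\infty$ for every finite symmetric set $S\subset\pi_1(M)$.
\end{thm}

\begin{proof}
Let $f:\Heis\to N$ be a lift of the mapping, and put $\Gamma=\langle S\rangle$. Since $f$ is nonconstant, $J_f>0$ on a set of positive measure. As $N$ is covered by countably many open sets of the form $\{\eta>0\}$, we can choose $D$ and $\eta$ in Section \ref{ss:transport} so that
\begin{equation}\label{eq:positive}
\int(\eta\circ f)^4J_f>0 .
\end{equation}
Choose $E$ and $C$ such that Proposition \ref{p:transport} holds for all $s\in S$. By proper discontinuity, the number $\nu$ of elements $\gamma\in\Gamma$ with $\gamma E\cap E\ne\emptyset$ is finite. No point of $N$ lies in more than $\nu$ of the sets $\gamma^{-1}E$.

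Given $\phi\in C_0^\infty(\Heis)$, define $v(\gamma)=I_\phi(\gamma\circ f)$ for $\gamma\in\Gamma$. This function has finite support, since only finitely many translates of the compact set $f(\operatorname{spt}\phi)$ meet $D$. Proposition \ref{p:transport}, applied to each mapping $\gamma\circ f$, gives for $s\in S$
\[
\sum_{\gamma\in\Gamma}|v(s\gamma)-v(\gamma)|^4\le C^4\sum_{\gamma\in\Gamma}\int_{f^{-1}(\gamma^{-1}E)}|\nabla_H\phi|^4\le C^4\nu\int|\nabla_H\phi|^4 .
\]
Suppose that $\Sigma(\Gamma,S)<\infty$. Lemma \ref{l:group} then bounds the value of $v$ at the identity:
\begin{equation}\label{eq:final}
\int\phi^4\,(\eta\circ f)^4J_f\le C'\int|\nabla_H\phi|^4,
\end{equation}
with $C'$ independent of $\phi$.

Let $Q=[-1,1]^3$. Take a smooth function $\chi$ equal to $1$ near $Q$ and supported in the interior of $\delta_2Q$. The functions $\chi\circ\delta_{2^{-j}}$ all have the same $4$-energy, and their gradients have disjoint supports. So
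\[
\phi_n=\frac1n\sum_{j=n+1}^{2n}\chi\circ\delta_{2^{-j}}\qquad\text{satisfies}\qquad\int|\nabla_H\phi_n|^4=\frac1{n^3}\int|\nabla_H\chi|^4\to0 ,
\]
while $\phi_n=1$ on $\delta_{2^n}Q$. Taking $\phi=\phi_n$ in \eqref{eq:final} contradicts \eqref{eq:positive}.
\end{proof}

It remains to express the divergence of the series as a growth bound. We use two classical facts about a finitely generated group $\Gamma$.
\begin{enumerate}
\item[(i)] If there are constants $C,d$ with $\sharp B(R)\le CR^d$ for infinitely many positive integers $R$, then $\Gamma$ is virtually nilpotent. This is Gromov's theorem \cite{Gr}, in the form given by van den Dries and Wilkie \cite{vDW}.
\item[(ii)] If $\Gamma$ is virtually nilpotent, then there are an integer $d\ge0$ and a constant $C$ with $C^{-1}R^d\le\sharp B(R)\le CR^d$ for all $R\ge1$. This is due to Bass \cite{Ba} and Guivarc'h \cite{Gu}.
\end{enumerate}

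\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $S$ is symmetric. By Theorem \ref{t:series}, the series $\sum_k2^k(\sharp B_k)^{-1/4}$ diverges, so $\sharp B(2^k)\le2^{5k}$ for infinitely many $k$. By (i) and (ii), $\sharp B(R)$ is comparable to $R^d$ for some integer $d$. The series would converge if $d>4$. Hence $d\le4$.
\end{proof}

\appendix

\section{Mollification and horizontal derivatives}\label{appendix}

Fix $k\in C_0^\infty(\Heis)$ with $\int k=1$. For a continuous function $u$ with compact support, put
\[
u_\eps(p)=\eps^{-4}\int u(q)\,k\big(\delta_{1/\eps}(q^{-1}p)\big)\,dq=\int u(p\,\delta_\eps z)\,k(z^{-1})\,dz .
\]
The functions $u_\eps$ are smooth and converge uniformly to $u$ as $\eps\to0$.

\begin{lemma}\label{l:moll}
Let $u\in HW^{1,4}(\Heis)$ be continuous with compact support.
\begin{enumerate}
\item[(a)] For $Z\in\{X,Y,T\}$ of weight $w$ there are $a_Z,b_Z\in C_0^\infty(\Heis)$, depending only on $k$ and $Z$, such that
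\[
Zu_\eps(p)=\eps^{1-w}\int\big(a_Z(z)\,(Xu)(p\,\delta_\eps z)+b_Z(z)\,(Yu)(p\,\delta_\eps z)\big)\,dz .
\]
\item[(b)] $Xu_\eps\to Xu$, $Yu_\eps\to Yu$ and $\eps\,Tu_\eps\to0$ in $L^4$.
\item[(c)] $\|u_\eps-u(\,\cdot\;\delta_\eps z)\|_{L^4}=O(\eps)$, uniformly for $z$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By left invariance and homogeneity of $Z$,
\[
Zu_\eps(p)=\eps^{-w}\int u(p\,\delta_\eps z)\,(Zk)(z^{-1})\,dz .
\]
The kernel $z\mapsto(Zk)(z^{-1})$ has compact support and integral zero, so it is the divergence of a compactly supported smooth vector field $aX+bY+cT$. It therefore equals
\[
Xa+Yb+Tc=X(a-Yc)+Y(b+Xc)=:-Xa_Z-Yb_Z .
\]
Integration by parts in $z$ gives (a).

(b) By (a) and the continuity of right translations in $L^4$,
\[
\eps^{w-1}Zu_\eps\to\Big(\int a_Z\Big)Xu+\Big(\int b_Z\Big)Yu\quad\text{in }L^4 .
\]
The coordinate function $x$ is odd under inversion, and $Zx$ is constant. Hence
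\[
\int a_Z=\int x\,(-Xa_Z-Yb_Z)=-\int x\,Zk=Zx .
\]
Likewise $\int b_Z=Zy$. Since $Xx=Yy=1$ and $Xy=Yx=Tx=Ty=0$, this proves (b).

(c) Right multiplication by $(r,0,0)$ is the flow of $X$ and preserves measure. It therefore changes $u$ by at most $|r|\,\|Xu\|_{L^4}$ in $L^4$. The same holds for $(0,r,0)$ and $Y$. We have
\[
(r,0,0)(0,r',0)(-r,0,0)(0,-r',0)=(0,0,-4rr'),
\]
so for $z$ in a compact set, $\delta_\eps z$ is a product of six such elements with parameters $O(\eps)$. Thus $\|u(\,\cdot\;\delta_\eps z)-u\|_{L^4}=O(\eps)$. Averaging in $z$ gives $\|u_\eps-u\|_{L^4}=O(\eps)$, and (c) follows from the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972), 603--614.

\bibitem{BH} M. Bonk and J. Heinonen, \emph{Quasiregular mappings and cohomology}, Acta Math. \textbf{186} (2001), 219--238.

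\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{Da} N. S. Dairbekov, \emph{The morphism property for mappings with bounded distortion on the Heisenberg group}, Sibirsk. Mat. Zh. \textbf{40} (1999), 811--823.

\bibitem{vDW} L. van den Dries and A. J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

\bibitem{FLT} K. F\"assler, A. Lukyanenko and J. T. Tyson, \emph{Heisenberg quasiregular ellipticity}, Rev. Mat. Iberoam. \textbf{35} (2019), no.~2; arXiv:1610.07665.

\bibitem{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

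\bibitem{HMS} P. Haj{\l}asz, J. Mirra and A. Schikorra, \emph{H\"older continuous mappings, differential forms and the Heisenberg groups}, arXiv:2503.11506.

\bibitem{HH} J. Heinonen and I. Holopainen, \emph{Quasiregular maps on Carnot groups}, J. Geom. Anal. \textbf{7} (1997), 109--148.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KMX1} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups}, arXiv:2007.06694.

\bibitem{KMX2} B. Kleiner, S. M\"uller and X. Xie, \emph{Sobolev mappings and the Rumin complex}, arXiv:2101.04528.

\bibitem{KR} A. Kor\'anyi and H. M. Reimann, \emph{Quasiconformal mappings on the Heisenberg group}, Invent. Math. \textbf{80} (1985), 309--338.

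\bibitem{MP} F. Manin and E. Prywes, \emph{On elliptic and quasiregularly elliptic manifolds}, arXiv:2410.19121.

\bibitem{PR} P. Pankka and K. Rajala, \emph{Quasiregularly elliptic link complements}, Geom. Dedicata \textbf{154} (2011).

\bibitem{Pry} E. Prywes, \emph{A bound on the cohomology of quasiregularly elliptic manifolds}, Ann. of Math. (2) \textbf{189} (2019), 863--883.

\bibitem{Ru} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem{TV} M. Troyanov and S. Vodop'yanov, \emph{Liouville type theorems for mappings with bounded (co)-distortion}, Ann. Inst. Fourier (Grenoble) \textbf{52} (2002), 1753--1784.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\bibitem{Vo} S. K. Vodop'yanov, \emph{Foundations of the theory of mappings with bounded distortion on Carnot groups}, Contemp. Math. \textbf{424} (2007), 303--344.

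\end{thebibliography}

\end{document}
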